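# The essential spectrum under asymptotically nonnegative Bakry–Émery curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,g,e^{-f}dv)$ be a complete weighted manifold whose tensor $\mathrm{Ric}_f=\mathrm{Ric}+\nabla^2f$ is asymptotically nonnegative. With no assumption on $f$ or on volume, we prove that the essential spectrum of the drifting Laplacian is $[h^2/4,\infty)$, where $h$ is the Cheeger constant at infinity. If the volume grows uniformly at most exponentially, we show that the $L^p$ spectrum is independent of $p$ exactly when the growth is uniformly subexponential. We also extend the global heat kernel bound and the $L^p$-independence theorem of Charalambous and Lu to a lower bound on $\mathrm{Ric}_f$ alone.

## 1. Introduction

Let $(M^n,g)$ be complete, connected and noncompact, let $f\in C^\infty(M)$, and put $d\mu=e^{-f}dv$. Integrals and norms refer to $\mu$ unless another measure is shown. Write
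$$\Delta_f=\Delta-\nabla f\cdot\nabla,\qquad \mathrm{Ric}_f^q=\mathrm{Ric}_f-\tfrac1q\,df\otimes df,\qquad V(x,r)=\mu(B(x,r)).$$
Let $H=-\Delta_f$ on $L^2$, let $\lambda_0=\inf\sigma(H)$, and let $P_t=e^{-tH}$ have kernel $p_t(x,y)$. For $1\le p<\infty$ let $-H_p$ be the generator of $P_t$ on $L^p$, and let $H_\infty=H_1^*$. The essential spectrum $\sigma_{\rm ess}$ is the spectrum without the isolated eigenvalues of finite algebraic multiplicity.

The *Cheeger constant at infinity* and the *uniform growth rate* are
$$h=\sup_{\Omega\text{ compact}}\ \inf_{0\ne u\in C_c^\infty(M\setminus\Omega)}\frac{\int|\nabla u|}{\int|u|},\qquad
\kappa=\inf\Big\{\beta>0:\ \sup_{x\in M,\,r\ge1}\frac{V(x,r)}{e^{\beta r}V(x,1)}<\infty\Big\}.$$
Both lie in $[0,\infty]$, and $\kappa=0$ means uniformly subexponential growth. Our main hypothesis is
$$\liminf_{x\to\infty}\mathrm{Ric}_f\ge0.\tag{A}$$

### Known results

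**Essential spectrum.** Charalambous and Lu [CL1, Theorem 7.4] proved that $\sigma_{\rm ess}(H_p)=[0,\infty)$ for all $p$ if $\liminf\mathrm{Ric}_f^q\ge0$ for some finite $q$. This extended a theorem of Lu and Zhou [LZ]. Silvares [Si] proved $\sigma_{\rm ess}(H)=[0,\infty)$ when $\mathrm{Ric}_f\ge0$ and $f$ grows sublinearly. All these hypotheses force $h=0$.

If $\mathrm{Ric}_f\geq0$ everywhere and $\mu(M)=\infty$, Han [Ha] identified the bottom of the essential spectrum in terms of the volume entropy. Munteanu and Wang [MW] computed $\lambda_0$ for steady Ricci solitons. These two results do not exclude gaps above the bottom.

**Dependence on $p$.** If $\mathrm{Ric}_f^q\ge-K$ and $\kappa=0$, the $L^p$ essential spectrum is independent of $p$ [CL1, Theorem 6.4]. The unweighted case is Sturm's theorem [St2]. For $f=0$ and Ricci curvature bounded below, Charalambous and Lu [CL2], extending Taylor [Tay], placed $\sigma(H_p)$ in a parabolic region determined by $\kappa$. Inclusions in the opposite direction are known for special geometries, such as conformally compact manifolds [CR].

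**Heat kernel.** Theorem 5.6 of [CL1] is a Gaussian upper bound under $\mathrm{Ric}_f^q\ge-K$, with constants depending on $n+q$. Under $\mathrm{Ric}_f\ge-K$, Gong and Wang [GW] (see also Tamanini [Tam]) proved
$$p_t(x,y)\le \frac{\exp\big(C_\varepsilon(1+C_Kt)-d(x,y)^2/((4+\varepsilon)t)\big)}{\sqrt{V(x,\sqrt t)V(y,\sqrt t)}}.\tag{1.1}$$
Bounds with the exact Gaussian factor and dimension-dependent constants are classical [St1].

### New results

Put $\gamma_p=|1/p-1/2|$ and
$$\mathcal P(\alpha)=\{z^2:|\operatorname{Im}z|\le\alpha\},\qquad \Pi_p(a)=\{a^2/4+z^2:|\operatorname{Im}z|=a\gamma_p\}.$$
Thus $\Pi_p(a)$ is a parabola if $a\gamma_p>0$, and it is $[a^2/4,\infty)$ otherwise.

**Theorem 1.** *Under* (A),
$$\sigma_{\rm ess}(H)=[h^2/4,\infty),$$
*which is empty if $h=\infty$. If $h<\infty$, then $\Pi_p(h)\subset\sigma_{\rm ess}(H_p)$ for all $p\in[1,\infty]$.*

**Theorem 2.** *Assume* (A) *and $\kappa<\infty$. Then $h\le\kappa$, and for all $p\in[1,\infty]$,*
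$$\Pi_p(\kappa)\subset\sigma_{\rm ess}(H_p)\subset\sigma(H_p)\subset\lambda_0+\mathcal P(\kappa\gamma_p).$$
*In particular, the following are equivalent:*

1. *$\kappa=0$;*
2. *$\sigma(H_p)=\sigma_{\rm ess}(H_p)=[0,\infty)$ for all $p$;*
3. *$\sigma(H_p)\subset\mathbb R$ for some $p\ne2$.*

The hypothesis of [CL1, Theorem 7.4] implies (A) and $\kappa=0$ [CL1, Theorem 7.5]. So Theorem 2 contains that result and supplies a converse. The inner and outer parabolas are translates of each other, so the $L^p$ spectrum for a single $p\neq2$ determines $\kappa$.

The next two theorems need only a lower bound $\mathrm{Ric}_f\ge-K$, where $K\ge0$.

**Theorem 3.** *Let $\mathrm{Ric}_f\ge-K$. For $x,y\in M$ and $t>0$, put $d=d(x,y)$. Then*
$$p_t(x,y)\le\frac{e^5}{\sqrt{V(x,r)V(y,r)}}\exp\Big(-\lambda_0t-\frac{d^2}{4t}\Big),\qquad r=\Big(\frac1t+\frac{d^2}{t^2}+K+\lambda_0\Big)^{-1/2}.$$

**Theorem 4.** *Let $\mathrm{Ric}_f\ge-K$ and $\kappa<\infty$. Then $\sigma(H_p)\subset\lambda_0+\mathcal P(\kappa\gamma_p)$ for all $p\in[1,\infty]$. If $\kappa=0$, then $\sigma(H_p)$ and $\sigma_{\rm ess}(H_p)$ are independent of $p$.*

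Theorems 1 and 2 are the main contribution. Theorems 3 and 4 refine known methods: Gong and Wang's use of the dimension-free Harnack inequality, and the exponential weights of Davies [Da], Hempel–Voigt [HV] and Sturm [St2].

**Sharpness and scope.** Condition (A) cannot be relaxed to $\mathrm{Ric}_f\ge-\varepsilon$. For $f=\varepsilon\cos x$ on $\mathbb R$, the operator $H$ is unitarily equivalent to a Hill operator with nonconstant potential, so its spectrum has a gap by Borg's theorem. The equivalence in Theorem 2 needs $\kappa<\infty$. For $f=x^4$ on $\mathbb R$ the semigroup is ultracontractive [KKR] and $\mu$ is finite, so every $L^p$ spectrum is real. We do not determine all of $\sigma(H_p)$ when $\kappa>0$, and we do not treat the variants in [CL1] with only local or radial curvature bounds.

**Method.** We look for regions that resemble a line with measure $e^{ax}dx$. The coordinate $x$ is usually taken to be a distance function. For $a>0$ we use instead the logarithm of a solution of the heat equation, whose gradient becomes almost parallel at a suitable time. For $a=0$ we use a function of very low frequency.

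## 2. Standard facts

Fix $o\in M$. By completeness, $C_c^\infty(M)$ is a core for $H$. There are also cutoffs $\eta_m\in C_c^\infty(M;[0,1])$ with $\eta_m=1$ on $B(o,m)$ and $|\nabla\eta_m|\le1/m$. Bochner's formula is
$$\tfrac12\Delta_f|\nabla u|^2=|\nabla^2u|^2+\langle\nabla u,\nabla\Delta_fu\rangle+\mathrm{Ric}_f(\nabla u,\nabla u).\tag{2.1}$$

If $\mathrm{Ric}_f\ge-K$, the following hold; see [BGL] and [Wa, Section 2.3]. The diffusion generated by $\Delta_f$ does not explode, so $P_t1=1$ and $P_t$ preserves integrals. For bounded $u$,
$$|\nabla P_tu|\le e^{Kt}P_t|\nabla u|\quad\text{if $u$ is Lipschitz},\tag{2.2}$$
$$|\nabla P_tu|^2\le\big(K+\tfrac1{2t}\big)P_t|u|^2,\tag{2.3}$$
$$(P_tu(x))^{3/2}\le P_t(u^{3/2})(y)\,\exp\Big(\tfrac32\big(K+\tfrac1{2t}\big)d(x,y)^2\Big)\quad\text{if }u\ge0.\tag{2.4}$$
The last is Wang's Harnack inequality with exponent $3/2$.

The operator $G=(H+1)^{-1}=\int_0^\infty e^{-t}P_t\,dt$ acts on every $L^p$. Since $H_p-\lambda=(1-(\lambda+1)G)(H_p+1)$,
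$$\lambda\notin\sigma(H_p)\iff1-(\lambda+1)G\text{ is invertible on }L^p.\tag{2.5}$$
By duality, $H_p$ and $H_{p'}$ have the same spectrum and essential spectrum, where $1/p+1/p'=1$.

Under (A), let $\delta(x)$ be the least nonnegative number with $\mathrm{Ric}_f\ge-\delta(x)$ at $x$. Then $\delta$ is continuous and vanishes at infinity, and we take $K=\max\delta$. **We assume (A) in Sections 3, 4 and 6.**

## 3. Approximate linear coordinates

Call $a\ge0$ *admissible* if for every $\varepsilon\in(0,1)$ there are a real $b\in C^\infty(M)$ and $0\le\chi\in C_c^\infty(M)$ such that, with $d\nu=e^{-ab}d\mu$,
$$\int\chi^2d\nu=1,\qquad\big||\nabla b|-1\big|\le\varepsilon\text{ on }\operatorname{supp}\chi,\qquad\int\big(|\nabla\chi|^2+\chi^2(\Delta_fb-a)^2\big)d\nu\le\varepsilon^2.$$
Dropping the compactness of the support gives the same notion, because we can multiply $\chi$ by $\eta_m$ and renormalize.

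**Lemma 5.** *If $a$ is admissible, then $\Pi_p(a)\subset\sigma_{\rm ess}(H_p)$ for all $p\in[1,\infty]$.*

*Proof.* By duality we may assume $p\le2$. The points of $\Pi_p(a)$ are then $\lambda=\zeta(a-\zeta)$ with $\operatorname{Re}\zeta=a/p$. Put
$$v=\chi^{2/p}e^{-\zeta b}\in C_c^1(M),\qquad Y=e^{-\zeta b}\nabla(\chi^{2/p}).$$
Then $\|v\|_p=1$. In the weak sense, $(\Delta_f+\lambda)v=w+e^f\operatorname{div}(e^{-f}Y)$, where
$$w=\big(\zeta^2(|\nabla b|^2-1)-\zeta(\Delta_fb-a)\big)v-\zeta\langle Y,\nabla b\rangle.$$
Hölder's inequality gives
$$\|Y\|_p^p=(2/p)^p\int\chi^{2-p}|\nabla\chi|^pd\nu\le(2\varepsilon)^p,\qquad\int|\Delta_fb-a|^p\chi^2d\nu\le\varepsilon^p.$$
Hence $\|w\|_p\le C_\zeta\,\varepsilon$.

Let $\phi\in L^1\cap L^\infty$. Testing the equation against $G\phi$ gives
$$\int\phi\,\big((\lambda+1)Gv-v\big)=\int w\,G\phi-\int\langle Y,\nabla G\phi\rangle.$$
Since $p'\ge2$, (2.3) yields
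$$\|\nabla G\phi\|_{p'}\le\|\phi\|_{p'}\int_0^\infty e^{-t}\big(K+\tfrac1{2t}\big)^{1/2}dt.$$
Thus $\|(\lambda+1)Gv-v\|_p\le C_{\zeta,K}\,\varepsilon$, and $\lambda\in\sigma(H_p)$ by (2.5). Finally, $\Pi_p(a)$ has no isolated points. ∎

**Lemma 6.** *If $0\in\sigma_{\rm ess}(H)$, then $0$ is admissible.*

*Proof.* The kernel of $H$ contains only constants, so $0$ is an accumulation point of $\sigma(H)$. Choose disjoint compact intervals $I_k\subset(0,1/k]$ with nonzero spectral projections. Choose real $u_k$ in the corresponding spectral subspaces with $\|\nabla u_k\|_2=1$. These functions are smooth by elliptic regularity, their gradients are orthonormal, and $\|Hu_k\|_2^2\le1/k$.

Integrating (2.1) for functions in the core $C_c^\infty$ and passing to the limit, we obtain
$$\|\nabla^2u_k\|_2^2\le\|Hu_k\|_2^2+\int\delta|\nabla u_k|^2.$$
So the fields $\nabla u_k$ are bounded in $W^{1,2}$ and tend weakly to $0$. By Rellich's theorem they tend to $0$ in $L^2_{\rm loc}$. Since $\delta$ vanishes at infinity, the last integral tends to $0$. Therefore $\|\nabla^2u_k\|_2\to0$.

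Fix $\varepsilon\in(0,1)$ and a nonzero $0\le\theta\in C_c^\infty((1-\varepsilon,1+\varepsilon))$. For $c>0$ put $b_c=u_k/c$ and $\chi_c=\theta(|\nabla b_c|)$. The function $\chi_c$ is smooth and lies in $L^2$, and $||\nabla b_c|-1|\le\varepsilon$ on its support. Fubini's theorem and the substitution $\tau=|\nabla u_k|/c$ give
$$\int_0^\infty\|\chi_c\|_2^2\,c\,dc=\int\theta(\tau)^2\tau^{-3}d\tau,$$
$$\int_0^\infty\big(\|\nabla\chi_c\|_2^2+\|\chi_c\Delta_fb_c\|_2^2\big)c\,dc\le\|\nabla^2u_k\|_2^2\int\theta'^2\frac{d\tau}\tau+\|Hu_k\|_2^2\int\theta^2\frac{d\tau}\tau.$$
The first quantity is a positive constant, and the second tends to $0$. So for large $k$ there is $c$ with
$$\|\nabla\chi_c\|_2^2+\|\chi_c\Delta_fb_c\|_2^2<\varepsilon^2\|\chi_c\|_2^2.$$
Normalizing $\chi_c$ finishes the proof. ∎

A *density* is a nonnegative function with integral $1$. A sequence of densities *escapes* if it tends to $0$ in $L^1_{\rm loc}$. For smooth $\rho>0$ write $X=\nabla\log\rho$ and
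$$D(\rho)=\rho\,\frac{|\nabla X|^2+\mathrm{Ric}_f(X,X)_+}{(1+|X|^2)^{3/2}}.$$

**Lemma 7.** *Let $\rho_k$ be an escaping sequence of smooth positive densities with $\int D(\rho_k)\to0$. Suppose the laws $\pi_k$ of $|\nabla\log\rho_k|$ under $\rho_k\mu$ converge weakly to a probability measure $\pi$ on $[0,\infty)$. Then every $a\in\operatorname{supp}\pi$ is admissible.*

*Proof.* Fix $\varepsilon>0$ and $\theta\in C_c^\infty((a-\varepsilon,a+\varepsilon);[0,1])$ equal to $1$ near $a$. If $a>0$, take $\varepsilon<a$. Put $\chi_k=\eta_{m_k}\theta(|X_k|)\in C_c^\infty(M)$, where $m_k\to\infty$ so fast that $\int_{B(o,m_k)}\rho_k\to1$. Since $|X_k|\le a+\varepsilon$ on $\operatorname{supp}\chi_k$,
$$\int\chi_k^2\rho_k\to\int\theta^2d\pi>0,\qquad\int_{\operatorname{supp}\chi_k}\big(|\nabla\chi_k|^2+|\nabla X_k|^2+\mathrm{Ric}_f(X_k,X_k)_+\big)\rho_k\to0.\tag{3.1}$$

*Case $a=0$.* The functions $\chi_k\sqrt{\rho_k}$ tend weakly to $0$ in $L^2$, and their norms are bounded below. By (3.1), their Rayleigh quotients are at most $\varepsilon^2/4+o(1)$. Thus $\inf\sigma_{\rm ess}(H)\le\varepsilon^2/4$. Since $\varepsilon$ is arbitrary, Lemma 6 applies.

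*Case $a>0$.* Drop the index $k$ and put $F=\Delta_f\rho/\rho=\Delta_f\log\rho+|X|^2$. Integration by parts gives
$$\int\chi^2F^2\rho=-\int\chi^2\langle X,\nabla F\rangle\rho-2\int\chi F\langle X,\nabla\chi\rangle\rho.$$
By (2.1),
$$-\langle X,\nabla F\rangle=|\nabla X|^2+\mathrm{Ric}_f(X,X)-\tfrac12\Delta_f|X|^2-\langle X,\nabla|X|^2\rangle.$$
Substituting this and integrating by parts once more, we get
$$\begin{aligned}\int\chi^2F^2\rho={}&\int\chi^2\Big(|\nabla X|^2+\mathrm{Ric}_f(X,X)-\tfrac12\langle X,\nabla|X|^2\rangle\Big)\rho\\&+\int\chi\langle\nabla\chi,\nabla|X|^2\rangle\rho-2\int\chi F\langle X,\nabla\chi\rangle\rho.\end{aligned}$$
On $\operatorname{supp}\chi$ we have $|\nabla|X|^2|\le2(a+\varepsilon)|\nabla X|$. By (3.1) and Cauchy–Schwarz, the first two terms on the right are at most $o(1)$. The last is at most $\frac12\int\chi^2F^2\rho+o(1)$. Hence $\int\chi^2F^2\rho\to0$.

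Now take $b=-a^{-1}\log\rho$, so that $\nu=\rho\mu$. On $\operatorname{supp}\chi$,
$$\big||\nabla b|-1\big|\le\frac\varepsilon a,\qquad|\Delta_fb-a|=\frac{\big||X|^2-a^2-F\big|}{a}\le3\varepsilon+\frac{|F|}a.$$
Together with (3.1), this proves admissibility: take $\varepsilon$ small, then $k$ large, and normalize $\chi$. ∎

## 4. The heat flow and the proof of Theorem 1

The next computation is in the spirit of Bakry–Émery calculus [BGL]. Ledoux [Le] used the heat flow to reverse Cheeger's inequality up to a constant. Here we keep the dissipation term, which leads to an equality.

**Lemma 8.** *Let $\varphi\ge0$ be bounded, Lipschitz and not identically zero, and put $\rho_t=P_t\varphi$. For $0\le c\le1$ and $t>0$,*
$$|\nabla\rho_t|+c^2\int_0^tP_{t-s}D(\rho_s)\,ds\le c\rho_t+P_t|\nabla\varphi|+\int_0^tP_{t-s}\big(\delta|\nabla\rho_s|\big)ds.\tag{4.1}$$

*Proof.* It suffices to treat $c>0$. Consider the section $S=(c\rho,\nabla\rho)$ of $\mathbb R\oplus TM$. Its length $W=|S|$ is smooth and positive for $t>0$. Applying (2.1) and the heat equation to $W^2$ gives
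$$W(\Delta_f-\partial_t)W=|\nabla S|^2-|\nabla W|^2+\mathrm{Ric}_f(\nabla\rho,\nabla\rho).$$
We have $|\nabla S|^2-|\nabla W|^2=W^2|\nabla(S/W)|^2$ and $S/W=(c,X)/\sqrt{c^2+|X|^2}$. Moreover,
$$|\nabla(S/W)|^2=\frac{|\nabla X|^2}{c^2+|X|^2}-\frac{|\frac12\nabla|X|^2|^2}{(c^2+|X|^2)^2}\ge\frac{c^2|\nabla X|^2}{(c^2+|X|^2)^2}.$$
Since $c\le1$ and $|\nabla\rho|\le W$, it follows that
$$(\Delta_f-\partial_t)W\ge c^2D(\rho)-\delta|\nabla\rho|.$$

Let $Z$ be the diffusion generated by $\Delta_f$, and let $0<\tau<t$. Apply Dynkin's formula to $W_{t-s}(Z_s)$ for $0\le s\le t-\tau$, stopped on leaving $B(o,m)$. By (2.2), $W$ and $\delta|\nabla\rho|$ are bounded. Also $D\ge0$, and $Z$ does not explode. So we may let $m\to\infty$, which gives
$$W_t+c^2\int_\tau^tP_{t-s}D(\rho_s)\,ds\le P_{t-\tau}W_\tau+\int_\tau^tP_{t-s}(\delta|\nabla\rho_s|)\,ds.$$
By (2.2) again, $P_{t-\tau}W_\tau\le c\rho_t+e^{K\tau}P_t|\nabla\varphi|$. Let $\tau\to0$. ∎

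For a compactly supported Lipschitz function $\eta$, the heat equation also gives
$$\Big|\int\eta\,(\rho_t-\varphi)\Big|\le\|\nabla\eta\|_\infty\int_0^t\!\!\int|\nabla\rho_s|\,d\mu\,ds.\tag{4.2}$$

**Lemma 9.** *Let $\varphi_j$ be an escaping sequence of bounded Lipschitz densities with $\int|\nabla\varphi_j|\le A$. Put $\rho_{j,t}=P_t\varphi_j$ and fix $T>0$. As $j\to\infty$:*

(a) *$\rho_{j,t}\to0$ in $L^1_{\rm loc}$, uniformly for $t\le T$;*

(b) *$\int\big(|\nabla\rho_{j,t}|-P_t|\nabla\varphi_j|\big)_+\to0$, uniformly for $t\le T$;*

(c) *$\int_0^T\!\int D(\rho_{j,t})\,d\mu\,dt\le1+A+o(1)$.*

*Proof.* By (2.2), $\int|\nabla\rho_{j,t}|\le Ae^{KT}$. Hence (4.2) gives
$$\int\eta_m\rho_{j,t}\le\int\eta_m\varphi_j+ATe^{KT}/m.$$
Letting $j\to\infty$ and then $m\to\infty$ proves (a).

By (a) and interior parabolic estimates, $\nabla\rho_{j,t}\to0$ locally uniformly on $(0,T)\times M$. Since $\delta$ vanishes at infinity and $\int|\nabla\rho_{j,t}|\le Ae^{KT}$, dominated convergence in $t$ gives
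$$\int_0^T\!\!\int\delta|\nabla\rho_{j,t}|\,d\mu\,dt\to0.$$
Now (4.1) with $c=0$ gives (b). Integrating (4.1) over $M$ with $c=1$ and $t=T$ gives (c). ∎

**Proof of Theorem 1.** By the decomposition principle,
$$\inf\sigma_{\rm ess}(H)=\sup_{\Omega\text{ compact}}\ \inf_{0\ne u\in C_c^\infty(M\setminus\Omega)}\frac{\|\nabla u\|_2^2}{\|u\|_2^2}.$$
Cheeger's estimate $\int|\nabla u^2|\le2\|u\|_2\|\nabla u\|_2$ therefore gives $\sigma_{\rm ess}(H)\subset[h^2/4,\infty)$. This settles the case $h=\infty$.

Let $h<\infty$. By definition, there are Lipschitz densities $\varphi_j$ with compact support outside $B(o,j)$ and $\int|\nabla\varphi_j|\le h+1/j$. Apply Lemma 9 with $T=k$ and $A=h+1$. For a large $j$ and a suitable $t\in(0,k)$, the smooth positive density $\rho_k=\rho_{j,t}$ satisfies
$$\int_{B(o,k)}\rho_k\le\frac1k,\qquad\int|\nabla\rho_k|\le h+\frac1k,\qquad\int D(\rho_k)\le\frac{h+3}k.$$
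The law $\pi_k$ in Lemma 7 has mean $\int|\nabla\rho_k|$. These laws are therefore tight, and a subsequence converges to a probability measure of mean at most $h$. Its support contains some $a\le h$, which is admissible by Lemma 7. By Lemma 5,
$$[a^2/4,\infty)\subset\sigma_{\rm ess}(H)\subset[h^2/4,\infty).$$
So $a=h$ and equality holds. Lemma 5 also gives the statement for $H_p$. ∎

## 5. Proofs of Theorems 3 and 4

In this section we assume only $\mathrm{Ric}_f\ge-K$. Let $\Psi_\alpha$ be the set of bounded real $\alpha$-Lipschitz functions. For an operator $B$ on $L^2$ write $B^\psi=e^\psi Be^{-\psi}$, and put $R_\lambda=(H-\lambda)^{-1}$.

**Lemma 10.** *For $\psi\in\Psi_\alpha$ and $\lambda\notin\lambda_0+\mathcal P(\alpha)$,*
$$\|P_t^\psi\|_{2\to2}\le e^{(\alpha^2-\lambda_0)t},\qquad\|R_\lambda^\psi\|_{2\to2}\le\operatorname{dist}\big(\lambda,\lambda_0+\mathcal P(\alpha)\big)^{-1}.$$
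*For each $\lambda\notin\sigma(H)$ there is $\alpha>0$ with $\sup_{\psi\in\Psi_\alpha}\|R^\psi_\lambda\|_{2\to2}<\infty$.*

*Proof.* We may assume $\alpha>0$. The operator $H^\psi$ is similar to $H$, and its form on $W^{1,2}$ is
$$Q_\psi(u,v)=\int\langle\nabla u-u\nabla\psi,\nabla\bar v+\bar v\nabla\psi\rangle.$$
For $\|u\|_2=1$ put $J=\operatorname{Im}\int\bar u\langle\nabla u,\nabla\psi\rangle$. Then $Q_\psi(u,u)=\|\nabla u\|_2^2-\|u\nabla\psi\|_2^2+2iJ$. For real $\tau$,
$$\lambda_0\le\|\nabla(e^{i\tau\psi}u)\|_2^2\le\|\nabla u\|_2^2+2\tau J+\tau^2\alpha^2.$$
Taking $\tau=-J/\alpha^2$ gives $\operatorname{Re}Q_\psi(u,u)\ge\lambda_0-\alpha^2+J^2/\alpha^2$. This says that the numerical range lies in $\lambda_0+\mathcal P(\alpha)$, which implies both bounds.

For the last claim, $H-\lambda$ is an isomorphism from $W^{1,2}$ onto its dual. The form $Q_\psi-Q_0$ has norm at most $2\alpha+\alpha^2$ on $W^{1,2}$, so a Neumann series applies for small $\alpha$. ∎

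**Lemma 11.** *For $r,s>0$, $\psi\in\Psi_\alpha$ and $w\in L^2$,*
$$|P_s^\psi w(x)|^2\le\frac{e^E}{V(x,r)}\|w\|_2^2,\qquad E=\frac{r^2}s+2Kr^2+2\alpha r+6\alpha^2s.$$

*Proof.* By positivity and monotone convergence, we may assume that $w\ge0$ is bounded. Put $u=e^{-\psi}w$. Since $u^{3/2}=w\,(e^{-3\psi}w)^{1/2}$, Cauchy–Schwarz gives
$$e^{2\psi}\big(P_s(u^{3/2})\big)^{4/3}\le\big(P_s(w^2)\big)^{2/3}\big(P_s^{3\psi}w\big)^{2/3}.$$
By Hölder's inequality and Lemma 10, the right side has integral at most
$$\|w\|_2^{4/3}\|P_s^{3\psi}w\|_2^{2/3}\le e^{6\alpha^2s}\|w\|_2^2.$$
For $y\in B(x,r)$, inequality (2.4) gives
$$e^{2\psi(x)}(P_su(x))^2\le e^{r^2/s+2Kr^2+2\alpha r}\,e^{2\psi(y)}\big(P_s(u^{3/2})(y)\big)^{4/3}.$$
Average over $y\in B(x,r)$. ∎

**Proof of Theorem 3.** Take $\alpha=d/(2t)$ and $\psi=\alpha\min(d(\cdot,y),d)$. For $0<s\le t/2$, factor $P_t^\psi=P_s^\psi P_{t-2s}^\psi P_s^\psi$. Lemma 11, applied to $\psi$ at $x$ and to $-\psi$ at $y$, bounds the $L^2$ norms of the kernels of the two outer factors. With Lemma 10 for the middle factor, we obtain
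$$e^{\alpha d}p_t(x,y)\le\frac{e^{E+(\alpha^2-\lambda_0)(t-2s)}}{\sqrt{V(x,r)V(y,r)}}.$$
That is, for every $r>0$,
$$p_t(x,y)\le\frac{e^{-\lambda_0t-d^2/4t}}{\sqrt{V(x,r)V(y,r)}}\exp\Big(\frac{r^2}s+\frac{rd}t+2Kr^2+\frac{d^2s}{t^2}+2\lambda_0s\Big).\tag{5.1}$$
With $r$ as in the theorem and $s=r^2/2$, the last exponent is at most $2+1+2=5$. ∎

**Comparison with earlier bounds.** Taking $r=\sqrt t$ and $s/t$ small in (5.1) recovers (1.1). Suppose instead that $\mathrm{Ric}_f^q\ge-K$, and put $N=n+q$. The standard comparison theorems give $V(x,\sqrt t)\le(\sqrt t/r)^Ne^{\sqrt{NKt}}V(x,r)$ and $\lambda_0\le(N-1)K/4$. Theorem 3 then yields
$$p_t(x,y)\le\frac{e^5\,(1+d^2/t+NKt)^{N/2}}{\sqrt{V(x,\sqrt t)V(y,\sqrt t)}}\exp\Big(-\lambda_0t-\frac{d^2}{4t}+\sqrt{NKt}\Big),$$
which implies the global bound in [CL1, Theorem 5.6].

Now let $\kappa<\beta<\infty$ and $d_x=d(x,\cdot)$. Summing over annuli gives
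$$e^{-\beta}V(x,1)\le\int e^{-\beta d_x}\le\int(1+d_x^2)e^{-\beta d_x}\le C_\beta V(x,1).\tag{5.2}$$
So the densities $\varphi_x=e^{-\beta d_x}/\int e^{-\beta d_x}$ satisfy
$$|\nabla\varphi_x|\le\beta\varphi_x,\qquad\sup_x\int d_x^2\varphi_x<\infty.\tag{5.3}$$
In particular, they escape as $x\to\infty$.

Suppose $\|B^\psi\|_{2\to2}\le A$ for all $\psi\in\Psi_{\beta/2}$. Apply Lemma 11 with $r=1$, $\psi=-\frac\beta2\min(d_x,m)$ and $w=B^\psi(e^\psi u)$, and let $m\to\infty$. By (5.2),
$$|P_sBu(x)|^2\le C_{s,\beta}A^2\int|u|^2\varphi_x\qquad(u\in L^2).\tag{5.4}$$
In particular, $P_1B$ is bounded in the $L^\infty$ norm on $L^2\cap L^\infty$.

**Proof of Theorem 4.** By duality we may assume $p<\infty$. For $\lambda\notin\sigma(H)$,
$$R_\lambda=\int_0^1e^{\lambda t}P_t\,dt+e^\lambda P_1R_\lambda.$$
If $P_1R_\lambda$ is bounded in the $L^p$ norm, then so is $R_\lambda$. In that case $1+(\lambda+1)R_\lambda$ extends to an inverse of $1-(\lambda+1)G$ on $L^p$. Hence $\lambda\notin\sigma(H_p)$, and the resolvents of $H$ and $H_p$ at $\lambda$ agree on $L^2\cap L^p$.

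Consider the analytic family $U(z)=P_1R_{\lambda_0+z^2}$ for $\operatorname{Im}z>0$. If $|\operatorname{Im}w|\le\alpha<\operatorname{Im}z$, then $|z^2-w^2|\ge(\operatorname{Im}z-\alpha)^2$. So $U(z)$ is uniformly bounded on $L^2$ for $\operatorname{Im}z\ge y_0>0$. By Lemma 10 and (5.4), it is uniformly bounded in the $L^\infty$ norm for $\operatorname{Im}z\ge y_1>\kappa/2$.

Stein's interpolation theorem now bounds $U(z)$ in the $L^{\max(p,p')}$ norm when $\operatorname{Im}z=(1-2\gamma_p)y_0+2\gamma_py_1$. Every number greater than $\kappa\gamma_p$ has this form. Since $U(z)$ is its own transpose, it is also bounded for the conjugate exponent. This proves the inclusion.

Let $\kappa=0$ and $\lambda\notin\sigma(H)$. By the last claim of Lemma 10 and (5.4), $P_1R_\lambda$ is bounded in the $L^\infty$ norm. By transposition and interpolation it is bounded in every $L^p$ norm. Hence $\sigma(H_p)\subset\sigma(H)$.

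Conversely, let $\lambda\in\mathbb R\setminus\sigma(H_p)$. As $\varepsilon\downarrow0$, the operators $R_{\lambda+i\varepsilon}$ stay bounded in the $L^p$ norm, hence in the $L^{p'}$ norm, hence on $L^2$. So $\lambda\notin\sigma(H)$.

Finally, the Riesz projections of $H$ and $H_p$ at an isolated point of the spectrum agree on $L^2\cap L^p$, which is dense in both spaces. They therefore have the same rank, and the essential spectra coincide. ∎

## 6. Proof of Theorem 2

Assume (A) and $\kappa<\infty$. Cutting off the escaping densities $\varphi_x$ and using (5.3) gives $h\le\beta$ for every $\beta>\kappa$. Thus $h\le\kappa$. If $\kappa=0$, the asserted inclusions follow from Theorems 1 and 4.

It remains to prove $\Pi_p(\kappa)\subset\sigma(H_p)$ for $\kappa>0$. The equivalences then follow from the inclusions. We will show that heat started at suitable distant points travels with speed close to $\kappa$, and then apply Lemma 7.

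**Lemma 12.** *For $R>3$, we have $\limsup_{x\to\infty}V(x,R)/V(x,1)\ge e^{\kappa(R-3)}$.*

*Proof.* Put $\ell=R-3$. Suppose that $A>1$ and that $V(z,R)\le AV(z,1)$ for all $z$ outside a nonempty compact set $\Omega$.

For $r\ge2$ take a maximal $2$-separated subset $\{z_i\}$ of $B(x,r-1)$. The balls $B(z_i,1)$ are disjoint and lie in $B(x,r)$, while the balls $B(z_i,R)$ cover $B(x,r+\ell)$. If $B(x,r-1)$ misses $\Omega$, this gives $V(x,r+\ell)\le AV(x,r)$. Otherwise
$$V(x,r+\ell)\le AV(x,r)+C_1\quad\text{and}\quad V(x,r)\ge c_1,$$
where $C_1$ is the measure of the $R$-neighbourhood of $\Omega$ and $c_1=\inf_\Omega V(\cdot,1)>0$.

Put $v_i=V(x,2+i\ell)$ and $C_2=C_1/(A-1)$. We have $v_{i+1}\le Av_i$ until the second case first occurs. At that index $v_i\ge c_1$, and from then on $v_{i+1}+C_2\le A(v_i+C_2)$. Hence $v_i\le(1+C_2/c_1)A^iv_0$ for all $i$. Since $\kappa<\infty$, we have $v_0\le CV(x,1)$ uniformly in $x$. Therefore $\kappa\le\ell^{-1}\log A$. ∎

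The next lemma is an asymptotic form of the log-Harnack inequality. Its proof follows the usual interpolation along a geodesic [BGL, Wa].

**Lemma 13.** *Fix $T,r>0$. As $x\to\infty$,*
$$P_T(\log u)(z)\le\log P_Tu(y)+(1+o(1))\frac{d(y,z)^2}{4T},$$
*uniformly for $y,z\in B(x,r)$ and positive bounded Lipschitz $u$.*

*Proof.* Let $w$ be real, bounded and Lipschitz. Apply (4.1) with $c=0$ to $w$ plus a constant. By Cauchy–Schwarz and (2.2), for $s\le T$,
$$|\nabla P_sw|\le\Lambda\,\big(P_s|\nabla w|^2\big)^{1/2},\qquad\Lambda=1+e^{KT}\int_0^T\big(P_\tau(\delta^2)\big)^{1/2}d\tau.\tag{6.1}$$
By monotone convergence, (5.4) with $B=1$ also holds for $u=\delta^2$. Since $\varphi_x$ escapes and $\delta$ vanishes at infinity, $P_\tau(\delta^2)(x)\to0$ as $x\to\infty$ for each $\tau>0$. By dominated convergence, $\Lambda\to1$ at infinity.

We may assume $\inf u>0$, by adding a constant to $u$ and then letting it tend to $0$. The functions $w_s=\log P_{T-s}u$ are then uniformly bounded and uniformly Lipschitz, and they satisfy $(\partial_s+\Delta_f)w_s=-|\nabla w_s|^2$. By Dynkin's formula,
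$$\partial_s(P_sw_s)=-\Gamma_s,\qquad\Gamma_s=P_s|\nabla w_s|^2,$$
and $\Gamma$ is continuous on $(0,T)\times M$.

Let $\xi:[0,T]\to M$ be a minimizing geodesic from $y$ to $z$. It lies in $B(x,2r)$. By (6.1),
$$\frac d{ds}\big[P_sw_s(\xi_s)\big]\le-\Gamma_s+\Lambda\frac{d(y,z)}T\sqrt{\Gamma_s}\le\frac{\Lambda(\xi_s)^2\,d(y,z)^2}{4T^2}.$$
Integrate over $[0,T]$. ∎

**End of the proof of Theorem 2.** Fix $\beta>\kappa>0$. Below, $C$ denotes constants that depend only on $\beta$ and the weighted manifold. Let $T$ be large and put $R=2\kappa T$. By Lemma 12 there are points $x_j\to\infty$ with
$$V(x_j,R)\ge\tfrac12e^{2\kappa^2T-3\kappa}V(x_j,1).\tag{6.2}$$
Write $d_j=d_{x_j}$, $\varphi_j=\varphi_{x_j}$ and $\rho_{j,t}=P_t\varphi_j$.

Apply Lemma 13 to $u=e^{-\beta d_j}$. For large $j$, all $z\in B(x_j,\sqrt T)$ and all $y\in B(x_j,R)$, it gives
$$\exp\big(-\beta P_Td_j(z)\big)\le e^{\kappa^2T+C\sqrt T}\,P_Tu(y).$$
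Integrate over $y\in B(x_j,R)$. By (5.2), $\int P_Tu=\int u\le CV(x_j,1)$. So (6.2) yields
$$P_Td_j\ge\frac{\kappa^2}\beta T-C\sqrt T\quad\text{on }B(x_j,\sqrt T).$$
By (5.3), this ball has $\varphi_j$-mass at least $1-C/T$, and $\int d_j\varphi_j\le C$.

Now apply (4.2) to the functions $\min(d_j,(m-d_j)_+)$, which increase to $d_j$ as $m\to\infty$. By the symmetry of $P_T$,
$$\int_0^T\!\!\int|\nabla\rho_{j,t}|\,d\mu\,dt\ \ge\int\varphi_j\,P_Td_j-\int\varphi_jd_j\ \ge\ \frac{\kappa^2}\beta T-C\sqrt T.\tag{6.3}$$

Lemma 9 applies with $A=\beta$, and $P_t|\nabla\varphi_j|\le\beta\rho_{j,t}$. So for large $j$ and all $t\le T$,
$$\int_{B(o,T)}\rho_{j,t}\le\frac1T,\qquad\int\big(|\nabla\rho_{j,t}|-\beta\rho_{j,t}\big)_+\le\frac1T.\tag{6.4}$$
In particular, $\int|\nabla\rho_{j,t}|\le\beta+1$. By Lemma 9(c), the set of times at which $\int D(\rho_{j,t})>T^{-1/2}$ has measure at most $(\beta+2)\sqrt T$. These times contribute at most $C\sqrt T$ to the left side of (6.3). Hence some $t\in(0,T)$ satisfies
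$$\int D(\rho_{j,t})\le T^{-1/2},\qquad\int|\nabla\rho_{j,t}|\ge\frac{\kappa^2}\beta-CT^{-1/2}.\tag{6.5}$$

Choose one such density for each large integer $T$. This sequence escapes, and its laws $\pi_T$ are tight. By (6.4) and (6.5), a subsequential limit $\pi$ is supported in $[0,\beta]$ and satisfies $\int\min(\tau,\beta)\,d\pi(\tau)\ge\kappa^2/\beta$. By Lemma 7, some $a\in[\kappa^2/\beta,\beta]$ is admissible, so $\Pi_p(a)\subset\sigma(H_p)$ by Lemma 5.

Let $\beta\downarrow\kappa$. Then $a\to\kappa$, and since the spectrum is closed, $\Pi_p(\kappa)\subset\sigma(H_p)$. This set has no isolated points, so it lies in $\sigma_{\rm ess}(H_p)$. ∎

## 7. Steady Ricci solitons

On a complete steady gradient Ricci soliton, $\mathrm{Ric}_f=0$ and $\mathrm{Scal}+|\nabla f|^2=a^2$ for a constant $a\geq 0$. Also $|\nabla f|\le a$ and $\Delta_ff=-a^2$; see [MW].

**Corollary 14.** *On every such soliton with $a>0$, we have $\sigma(H)=\sigma_{\rm ess}(H)=[a^2/4,\infty)$. For $p\ne2$, the spectrum $\sigma(H_p)$ contains the parabola $\Pi_p(a)$ and lies in the convex region that it bounds.*

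*Proof.* For $u\in C_c^\infty(M)$,
$$a^2\int|u|=\int\langle\nabla|u|,\nabla f\rangle\le a\int|\nabla u|.$$
So $h\ge a$ and $\lambda_0\ge a^2/4$. The Wei–Wylie comparison theorem [WW] gives $V(x,r)\le r^ne^{ar}V(x,1)$ for $r\ge1$, so $\kappa\le a$. Since $h\le\kappa$, we have $h=\kappa=a$. Now apply Theorems 1 and 2. ∎

## References

- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [CL1] N. Charalambous, Z. Lu, Heat kernel estimates and the essential spectrum on weighted manifolds, arXiv:1304.3220.
- [CL2] N. Charalambous, Z. Lu, $L^p$-spectral theory for the Laplacian on forms, arXiv:2401.02136.
- [CR] N. Charalambous, J. Rowlett, The Laplace spectrum on conformally compact manifolds, arXiv:2306.09291.
- [Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
- [GW] F.-Z. Gong, F.-Y. Wang, Heat kernel estimates with application to compactness of manifolds, *Q. J. Math.* 52 (2001).
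- [Ha] B.-X. Han, Sharp and rigid isoperimetric inequality in metric measure spaces with non-negative Ricci curvature, arXiv:2212.11570.
- [HV] R. Hempel, J. Voigt, The spectrum of a Schrödinger operator in $L_p(\mathbb R^\nu)$ is $p$-independent, *Comm. Math. Phys.* 104 (1986).
- [KKR] O. Kavian, G. Kerkyacharian, B. Roynette, Quelques remarques sur l'ultracontractivité, *J. Funct. Anal.* 111 (1993).
- [Le] M. Ledoux, A simple analytic proof of an inequality by P. Buser, *Proc. Amer. Math. Soc.* 121 (1994).
- [LZ] Z. Lu, D. Zhou, On the essential spectrum of complete non-compact manifolds, arXiv:1003.2502.
- [MW] O. Munteanu, J. Wang, Smooth metric measure spaces with non-negative curvature, arXiv:1103.0746.
- [Si] L. Silvares, On the essential spectrum of the Laplacian and the drifted Laplacian, arXiv:1302.1834.
- [St1] K.-T. Sturm, Heat kernel bounds on manifolds, *Math. Ann.* 292 (1992).
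- [St2] K.-T. Sturm, On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds, *J. Funct. Anal.* 118 (1993).
- [Tam] L. Tamanini, From Harnack inequality to heat kernel estimates on metric measure spaces and applications, arXiv:1907.07163.
- [Tay] M. Taylor, $L^p$-estimates on functions of the Laplace operator, *Duke Math. J.* 58 (1989).
- [Wa] F.-Y. Wang, *Analysis for Diffusion Processes on Riemannian Manifolds*, World Scientific, 2014.
- [WW] G. Wei, W. Wylie, Comparison geometry for the Bakry–Émery Ricci tensor, *J. Differential Geom.* 83 (2009).
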